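\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathsf{M}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}

\title{Arch systems and the foldings of a creased strip of stamps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the foldings of a strip of $n$ stamps with prescribed mountain and valley creases can be counted in $O(n^3)$ arithmetic operations. We also show that, for all large $n$, some choice of creases admits more than $2.0075^n$ foldings, while none admits more than $2.829^n$. The lower bound disproves a conjecture of Hull, Ibrahim, Paltrowitz, Ter-Saakov and Wang, according to which the base of the exponential should be $2$. These results come from a bijection between the foldings and certain noncrossing matchings, under which the requirement that the stamps form a single pile becomes a local condition. The matchings are then counted as runs of stack automata.
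\end{abstract}

\section{Introduction}

A strip of $n$ stamps can be folded into a single pile in many ways, and nobody has found an efficient way to count them. The question appears in Lucas~\cite{lucas} in 1891, and was taken up by Touchard~\cite{touchard}, Koehler~\cite{koehler} and Lunnon~\cite{lunnon}. Jensen's enumerations~\cite{jensen} suggest that the number of foldings has growth rate about $3.5018$, but the exact value is unknown.

Each folding makes every crease either a mountain or a valley. Let $N(\mu)$ be the number of foldings that produce a given word $\mu\in\{\M,\V\}^{n-1}$, and let $N^*(n)$ be the maximum of $N(\mu)$ over all such words. Uehara~\cite{uehara} showed that the average of $N(\mu)$ is $\Omega(1.53^n)$ and $O(2^n)$. The set of foldings of a single word can be complicated: Umesato, Saitoh, Uehara, Ito and Okamoto~\cite{umesato} proved that it is NP-hard to find the one that minimises the largest number of layers inside a crease.

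The closest work to ours is that of Hull, Ibrahim, Paltrowitz, Ter-Saakov and Wang~\cite{hull}. They evaluate $N(\mu)$ for particular families of words, and find that the foldings of $\M\M\V\V\M\M\V\V\cdots$ are counted by a product of Catalan numbers, with growth rate $2$. On experimental evidence they conjecture that no word does exponentially better.\footnote{As we recall it, the conjecture reads $N^*(n)=O(2^n/n^{5/4})$. We have not been able to check its exact wording, and the polynomial factor plays no part here.}

We answer two questions about these numbers. The first is whether $N(\mu)$ can be computed in polynomial time for an arbitrary word $\mu$. It can (Theorem~\ref{thm:count}). The second is whether $N^*(n)$ has growth rate $2$. It does not: Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\[
 2.0075<\liminf_{n\to\infty}N^*(n)^{1/n}\le\limsup_{n\to\infty}N^*(n)^{1/n}\le 2\sqrt2 .
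\]
To our knowledge, the best previous bounds were $2$ from below and the growth rate of all foldings from above. We do not determine the exact rate.

The matchings that we use have relatives elsewhere. Our condition of one mark in each region is close to Lam's notion of concordance for noncrossing partitions~\cite{lam}, and our rule for cancelling consecutive heights is the contraction rule of Lambek's pregroups~\cite{lambek}. The algorithm is similar in spirit to the dynamic programme of Shor and Van Wyk~\cite{shor} for curves that bound an immersed disc.

\paragraph{Declaration of AI use}
This paper was written by an AI system. No proof in it relies on a computer calculation.

\paragraph{Organisation of this paper}
Section~\ref{sec:prelim} defines foldings and their contact matchings, and outlines the argument. Section~\ref{sec:arch} characterises contact matchings and derives the counting algorithm. Section~\ref{sec:automata} proves the upper bound. Section~\ref{sec:many} constructs words with many foldings, starting with a simple family that recovers the growth rate $2$ and ending with one that exceeds it. Section~\ref{sec:conclusion} lists some remaining questions.

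\section{Preliminaries}\label{sec:prelim}

\subsection{Foldings and crease words}

Number the stamps $1,\dots,n$, where $n\ge2$, and let \emph{crease} $i$ join stamps $i$ and $i+1$. Given a linear order of the stamps, place them in that order, from bottom to top, as points on a vertical line. Draw crease $i$ as a semicircle, to the right of the line if $i$ is odd and to the left if $i$ is even. The order is a \emph{folding} if no two semicircles cross. This is the usual model~\cite{koehler,lunnon}.

Add a short \emph{stub} at each of stamps $1$ and $n$, on the side of the line opposite to its crease. The stubs and creases form a simple arc $\Gamma$, directed from stamp $1$ to stamp $n$. It crosses the line rightwards at the odd stamps and leftwards at the even ones. We call the left bank of $\Gamma$ the \emph{front} and the right bank the \emph{back}. Thus the front faces up at odd stamps and down at even stamps.

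A crease is a \emph{valley}, written $\V$, if its front is on the inside of its semicircle. Otherwise it is a \emph{mountain}, written $\M$. The \emph{crease word} of a folding lists these letters for creases $1,\dots,n-1$.

\subsection{Sides, corners and contact matchings}

Stamp $i$ has two \emph{sides}, its front $F_i$ and its back $B_i$. Place the $2n$ sides on the boundary of a disc, in the cyclic order
\[
 F_1,F_2,\dots,F_n,B_n,\dots,B_2,B_1 .
\]
The $2n$ boundary arcs between consecutive sides are the \emph{corners}. Crease $i$ has a front corner $F_iF_{i+1}$ and a back corner $B_{i+1}B_i$. The remaining two corners belong to the stubs.

A word $\mu\in\{\M,\V\}^{n-1}$ \emph{marks} one corner of each crease: the front corner if $\mu_i=\V$, and the back corner if $\mu_i=\M$. There are therefore $n-1$ marked corners, and a folding has crease word $\mu$ precisely when each marked corner is on the inside of its crease.

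The \emph{contact matching} of a folding pairs the upper side of each stamp with the lower side of the stamp immediately above it. It also pairs the upper side of the top stamp with the lower side of the bottom stamp. We draw the pairs of a matching as chords of the disc. The $n$ chords of a noncrossing perfect matching divide the disc into $n+1$ \emph{regions}, and each corner belongs to one region.

\subsection{Overview of the method}

A folding is determined by its contact matching and its bottom stamp. An arbitrary noncrossing matching need not come from a folding, because following the contacts may produce several closed cycles of stamps. Excluding these cycles is a global constraint. We show that, once $\mu$ is fixed, it is enforced by counting the marks in each region separately.

This leads to a formula for $N(\mu)$ in terms of arch systems on sequences of integers. Such arch systems can be generated from left to right using a stack. For the upper bound we estimate the norms of the operators that update the stack. For the lower bound we find a block of $14$ sides that can be processed in $133$ ways, which is slightly more than $2^7$, and we use it repeatedly on both the front and the back of the strip.

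\section{Foldings and graded arch systems}\label{sec:arch}

\subsection{Admissible matchings}

Fix $\mu$. A noncrossing perfect matching of the sides is \emph{admissible} if it has a chord, called the \emph{outer chord}, such that the two regions bordering this chord contain no marked corner, and every other region contains exactly one. Two regions share at most one chord, so the outer chord is unique.

\begin{proposition}\label{prop:bijection}
Taking contact matchings is a bijection from the foldings with crease word $\mu$ to the admissible matchings.
\end{proposition}

\begin{proof}
Draw a folding with crease word $\mu$, and add a point at infinity. The vertical line becomes a circle $L$ on the sphere. Cutting the sphere open along $\Gamma$ gives a disc whose boundary carries the sides and corners in the order described above. The $n$ segments of $L$ become disjoint chords, and these form the contact matching. Its regions are the components of the complement of $\Gamma\cup L$.

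On each side of $L$, one region reaches infinity and meets the inside of no crease. Every other region lies immediately inside exactly one crease. Hence the matching is admissible, and its outer chord is the one through infinity. The bottom stamp is the stamp whose lower side is on the outer chord, and the other chords then determine the order. Thus the map is injective.

Conversely, take an admissible matching. Draw its chords disjointly in the disc, and glue the front to the back again. We obtain a sphere containing the arc $\Gamma$, on which the chords have joined up into disjoint simple closed curves. These curves meet $\Gamma$ only at the $n$ stamps, where they cross it. Let $L$ be the curve that contains the outer chord.

Suppose that there is another curve. Each curve other than $L$ bounds a closed disc disjoint from $L$. Choose such a disc $D$ that is minimal under inclusion, so that its interior meets none of the curves. The part of $\Gamma$ in $D$ consists of some number $k\ge0$ of whole creases, each joining two boundary points of $D$, and at most two stubs. It therefore divides $D$ into $k+1$ regions. None of them borders the outer chord, so together they contain $k+1$ marked corners. But each of the $k$ creases has only one marked corner, and the stubs have none. This is a contradiction.

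So $L$ is the only curve. Apply an orientation-preserving homeomorphism that takes $L$ to the vertical line and a point of the outer chord to infinity, and that makes $\Gamma$ cross rightwards at stamp $1$. The creases are disjoint arcs lying alternately to the right and left of the line. Hence the order of the stamps on the line is a folding, and its contact matching is the given one.

It remains to check its crease word. On each side of the line, form the tree whose vertices are the regions and whose edges are the creases, rooted at the region that reaches infinity. The marking assigns each edge to one of its two ends. The root receives no edge, and every other vertex receives exactly one. Working inwards from the leaves, we see that each edge is assigned to its end farther from the root. Thus every marked corner is on the inside of its crease, and the crease word is $\mu$.
\end{proof}

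\subsection{Heights and the counting formula}

Let $h=(h_1,\dots,h_m)$ be a sequence of integers, which we call \emph{heights}. An \emph{arch system} on $h$ is a noncrossing perfect matching of the positions $1,\dots,m$. It is \emph{graded} if $h_j=h_i+1$ for every arch $\{i,j\}$ with $i<j$. Write $f(h)$ for the number of graded arch systems on $h$. The empty sequence has $f=1$, and considering the partner of the first position gives
\begin{equation}\label{eq:recurrence}
 f(h_1,\dots,h_m)=\sum_{j\,:\,h_j=h_1+1}f(h_2,\dots,h_{j-1})\,f(h_{j+1},\dots,h_m).
\end{equation}

Now let $I$ be a proper interval of the cyclic order of sides. Give its sides heights that increase by $1$ across each marked corner and decrease by $1$ across each unmarked corner. Let $f(I)$ be the value of $f$ on this sequence, which does not depend on the initial height. For distinct sides $p$ and $q$, let $I_{pq}$ be the interval of sides strictly after $p$ and strictly before $q$.

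\begin{proposition}\label{prop:formula}
An arch system on an interval is graded if and only if the region immediately beneath each arch contains exactly one marked corner. Moreover,
\begin{equation}\label{eq:formula}
 N(\mu)=\sum_{\{p,q\}}f(I_{pq})\,f(I_{qp}),
\end{equation}
where the sum is over unordered pairs of distinct sides.
\end{proposition}

\begin{proof}
Consider an arch with $k$ arches immediately beneath it, and suppose that the height rises by $1$ across each of those. The region immediately beneath the arch has $k+1$ corners. If $r$ of them are marked, then the rise in height across the arch is
\[
 k+r-(k+1-r)=2r-1.
\]
This equals $1$ exactly when $r=1$. The first statement follows by induction from the innermost arches.

An admissible matching with outer chord $\{p,q\}$ therefore restricts to graded arch systems on $I_{pq}$ and $I_{qp}$. Conversely, two such systems have $n-1$ arches in total, and the regions beneath these arches use all $n-1$ marks. The two regions bordering $\{p,q\}$ then contain no mark, so adding this chord gives an admissible matching. Now apply Proposition~\ref{prop:bijection}.
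\end{proof}

For example, let $\mu=\V\V$. The only nonzero terms come from $\{B_2,B_1\}$ and $\{B_3,B_2\}$. They are $f(0,1,2,1)=1$ and $f(1,0,1,2)=1$. These are the two ways to fold both ends of a letter onto its middle third.

\begin{theorem}\label{thm:count}
For every $\mu\in\{\M,\V\}^{n-1}$, the number $N(\mu)$ can be computed using $O(n^3)$ arithmetic operations on integers with $O(n)$ bits. A uniformly random folding with crease word $\mu$ can be generated in expected polynomial time.
\end{theorem}

\begin{proof}
There are $O(n^2)$ intervals. Taking them in order of length, we compute each $f(I)$ from~\eqref{eq:recurrence} in $O(n)$ operations, and then evaluate~\eqref{eq:formula}. Every number that occurs counts noncrossing matchings on at most $2n$ points, and so is at most $4^n$.

To sample, choose a term of~\eqref{eq:formula} with probability proportional to its value, and then recursively choose terms of~\eqref{eq:recurrence} in the same way. This produces a uniformly random admissible matching, from which the folding is read off as in Proposition~\ref{prop:bijection}.
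\end{proof}

\section{Stack automata}\label{sec:automata}

We next bound the factors in~\eqref{eq:formula}. We count the runs of a nondeterministic automaton by local inequalities, weighted by a statistic whose total over the input is known. Brignall~\cite{brignall} uses this technique for finite automata that shuffle two words. Our automaton has an unbounded stack, and we use the $\ell^2$ norm in place of weights on the states.

\subsection{The automaton and its operators}

Let $I$ be a nonempty interval occurring in a nonzero term of~\eqref{eq:formula}, and suppose that it has $2e$ sides. By the proof of Proposition~\ref{prop:formula}, exactly $e$ of the corners between these sides are marked, and in a graded arch system all of them lie beneath arches.

Scan $I$ from left to right, keeping a stack with one symbol for each open arch. The symbol is $1$ if the region immediately beneath that arch has already met its mark, and $0$ otherwise. At a side, the automaton either pushes a $0$ or pops a $1$. At a marked corner, the top symbol must be $0$, and it is changed to $1$. At an unmarked corner nothing happens. Distinct graded arch systems give distinct runs from the empty stack $\epsilon$ to itself.

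Take the real Hilbert space that has the possible stacks as an orthonormal basis. For $i\in\{0,1\}$, let $P_i$ be the isometry that pushes $i$. Its adjoint $Q_i$ pops $i$, and annihilates any stack that does not have $i$ on top. Thus $Q_iP_i=1$ and $Q_0P_1=Q_1P_0=0$. A side acts as
\[
 Z=P_0+Q_1,
\]
and a marked corner acts as $P_1Q_0$. To a group of $j$ sides between consecutive marks we associate the operator $S_j=Q_0Z^jP_1$.

\begin{proposition}\label{prop:norm}
For every $j\ge1$, we have $\|S_j\|\le2^{(j+1)/2}$.
\end{proposition}

\begin{proof}
Since $Q_1P_0=0$, we have $Z^j=\sum_{i=0}^jP_0^{\,i}Q_1^{\,j-i}$. Hence $\|S_j\|\le j+1$, which is enough unless $j=2$. In that case
\[
 S_2=1+P_0P_1+Q_0Q_1 .
\]
Let $\xi$ be a unit vector. Let $s$ and $t$ be the norms of its components on stacks with top symbol $0$ and $1$ respectively, so that $s^2+t^2\le1$. We have $\|P_0P_1\xi\|=1$, $|\langle\xi,P_0P_1\xi\rangle|\le s$ and $\|Q_0Q_1\xi\|\le t$. Expanding the square gives
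\[
 \|S_2\xi\|^2\le2+t^2+2s+4t\le3+\sqrt{20}<8 . \qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
For every $n\ge2$, we have $N^*(n)\le n^2(2\sqrt2)^{n-1}$.
\end{theorem}

\begin{proof}
With $I$ as above, the $e$ marks split its sides into nonempty groups of sizes $j_0,\dots,j_e$, whose sum is $2e$. Counting runs gives
\[
 f(I)\le\bigl\langle Z^{j_e}P_1\,S_{j_{e-1}}\cdots S_{j_1}\,Q_0Z^{j_0}\epsilon,\ \epsilon\bigr\rangle .
\]
The vectors $Z^{j_0}\epsilon=P_0^{\,j_0}\epsilon$ and $(Z^*)^{j_e}\epsilon=P_1^{\,j_e}\epsilon$ have norm $1$. By Proposition~\ref{prop:norm},
\[
 f(I)\le\prod_{i=1}^{e-1}2^{(j_i+1)/2}\le2^{3e/2}.
\]
The bound $f(I)\le 2^{3e/2}$ also holds for the empty interval. The two intervals in a term of~\eqref{eq:formula} have $2(n-1)$ sides between them, so each term is at most $2^{3(n-1)/2}$. A term vanishes unless both intervals have even length, and this leaves $n^2$ pairs $\{p,q\}$.
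\end{proof}

\section{Crease words with many foldings}\label{sec:many}

Let $h_1,\dots,h_n$ be a walk with steps $\pm1$. Define $\mu$ by putting $\mu_i=\V$ if $h_{i+1}=h_i+1$, and $\mu_i=\M$ otherwise. Up to additive constants, the sides $F_1,\dots,F_n$ then have heights $h_1,\dots,h_n$, and the sides $B_n,\dots,B_1$ have heights $h_n,\dots,h_1$. The term of~\eqref{eq:formula} indexed by $\{F_n,B_1\}$ is therefore $f(h_1,\dots,h_{n-1})\,f(h_n,\dots,h_2)$. In particular,
\begin{equation}\label{eq:palindrome}
 N^*(n)\ge f(h_1,\dots,h_{n-1})^2\qquad\text{whenever $h$ is a palindrome.}
\end{equation}

Our walks start at height $1$ and continue with a concatenation of the \emph{pairs}
\[
 \pa=(0,1),\qquad\pb=(2,1),\qquad\pc=(2,3).
\]
We generate graded arch systems on them from left to right. The initial $1$ opens an arch. After each pair, the heights at the left ends of the open arches will be a single $1$ followed by a sequence of blocks $\X=(0,1)$ and $\Y=(2,1)$. We regard this sequence of blocks as a stack. The most recent open arch always starts at height $1$, so the following moves are available.

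\begin{center}
\begin{tabular}{clll}
\toprule
Pair & First entry & Second entry & Effect on the stack\\
\midrule
$\pa$ & opens & closes a $0$ & idle\\
      & opens & opens & push $\X$\\
\midrule
$\pb$ & closes a $1$ & opens & idle\\
      & closes a $1$ & closes a $0$ & pop $\X$\\
      & opens & opens & push $\Y$\\
\midrule
$\pc$ & opens & closes a $2$ & idle\\
      & closes a $1$ & closes a $2$ & pop $\Y$\\
\bottomrule
\end{tabular}
\end{center}

A pop is allowed only when the named block is on top, and the other moves are always allowed. A \emph{run} on a word of pairs is a choice of an allowed move for each pair in turn. Different runs open arches at different sets of positions, and so lead to different arch systems.

Write $|w|$ for the number of pairs in a word $w$, and let $g(w)$ be the number of runs on $w$ that begin and end with the stack $\X^{|w|}$. To ensure that the heights form a walk, we use $\pc$ only as part of the abbreviation $\pd=\pc\pb$, which counts as two pairs.

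\begin{proposition}\label{prop:transfer}
Let $w=uv$ be nonempty, where $u$ and $v$ are palindromes over the alphabet $\{\pa,\pb,\pd\}$. Then
\[
 \liminf_{n\to\infty}N^*(n)^{1/n}\ge g(w)^{1/|w|}.
\]
\end{proposition}

\begin{proof}
Put $C=|w|$. For $\ell\ge1$, consider the palindrome
\[
 W=\pb^{C+1}\pa^C\,(uv)^\ell u\,\pa^C\pb^{C+1},
\]
and let $h$ consist of a $1$ followed by the entries of $W$. Starting from height $1$, the letters $\pa$, $\pb$ and $\pd$ trace the walks $101$, $121$ and $12321$. Each of these is a palindrome, so $h$ is a palindromic walk. Its length is $n=2\ell|w|+O(1)$, where the constant depends only on $w$.

Idle on the first $C+1$ pairs, and push $\X$ on each of the next $C$. On each of the $\ell$ copies of $w$, use any of the runs counted by $g(w)$. Idle on $u\pa^C$, and empty the stack with the next $C$ pairs. One arch remains open, and the first entry of the last $\pb$ closes it. This produces $g(w)^\ell$ graded arch systems on $(h_1,\dots,h_{n-1})$. By~\eqref{eq:palindrome}, $N^*(n)\ge g(w)^{2\ell}$.

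These values of $n$ form an arithmetic progression. The function $N^*$ is nondecreasing, since any folding can be extended by placing stamp $n+1$ immediately above stamp $n$, and the new letter of the crease word depends only on the parity of $n$. The result follows.
\end{proof}

\subsection{Three heights}

As a first example, take $w=\pa^k\pb^k$. We may push $\X$ at any $i$ of the letters $\pa$ and pop it at any $i$ of the letters $\pb$. Thus
\[
 g(w)=\sum_{i=0}^k\binom ki^2=\binom{2k}{k},
\]
and letting $k\to\infty$ in Proposition~\ref{prop:transfer} recovers the known lower bound of $2$.

No word in $\pa$ and $\pb$ alone can give more. Without $\pc$ a block $\Y$ can never be removed, so each pair has at most two usable moves. To exploit the third move of $\pb$, we need a fourth height.

\subsection{Four heights}

Our construction is based on the word of seven pairs
\[
 \Pi=\pb\pb\pb\pa\pb\pb\pc .
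\]
If a run begins and ends with stacks that contain only blocks $\X$, define its \emph{cost} to be the decrease in the size of the stack. The cost may be negative.

\begin{proposition}\label{prop:block}
For every $m\ge5$, there are $133$ runs on $\Pi$ that begin with the stack $\X^m$ and end with a stack containing no $\Y$. Their moves do not depend on $m$, and their mean cost is $207/133$.
\end{proposition}

\begin{proof}
Only the last pair can pop a $\Y$, so at most one $\Y$ is pushed. If none is pushed, then $\pc$ idles and each of the other six pairs has two moves. There are $64$ such runs.

Otherwise, the $\pb$ in some position $i\in\{1,2,3,5,6\}$ pushes $\Y$, and $\pc$ pops it. Each of the first $i-1$ pairs has two moves. The pairs between position $i$ and $\pc$ must leave this $\Y$ on top of the stack. If $i\ge5$, they must idle. If $i\le3$, then either they all idle, or else $\pa$ pushes $\X$, one of the last two letters $\pb$ pops it, and the rest idle. This gives three possibilities.

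Among the pairs with two freely chosen moves, each $\pb$ contributes $\frac12$ to the mean cost and $\pa$ contributes $-\frac12$. The remaining moves contribute nothing in total. We obtain the following table.
\[
\begin{array}{l|cccccc}
 \text{position that pushes $\Y$}&\text{none}&1&2&3&5&6\\ \hline
 \text{number of runs}&64&3&6&12&16&32\\
 \text{mean cost}&2&0&1/2&1&1&3/2
\end{array}
\]
There are $133$ runs, and their total cost is $128+0+3+12+16+48=207$.
\end{proof}

The word $\Pi$ consumes blocks $\X$ on average. We replenish them with letters $\pa$, which have two moves each, so the gain from $133>2^7$ is diluted but survives.

\begin{theorem}\label{thm:lower}
We have
\[
 \liminf_{n\to\infty}N^*(n)^{1/n}\ge2\left(\frac{133}{128}\right)^{5/51}=2.00752\ldots.
\]
In particular, $N^*(n)/2^n$ grows exponentially.
\end{theorem}

\begin{proof}
Choose one of the runs of Proposition~\ref{prop:block} for each factor of $\Pi^k$. Since $0<207/133<8/5$, the weak law of large numbers shows that, for large $k$, at least half of the $133^k$ choices have total cost between $0$ and $8k/5$. Hence there is an integer $r$ with $0\le r\le8k/5$ such that at least $133^k/(4k)$ choices have total cost exactly $r$.

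Let $w=uv$, where
\[
 u=\pa^{2r},\qquad
 v=(\pb\pb\pa\pb\pb\,\pd)^{k+1}\,\pb\pb\pa\pb\pb
  =\pb\pb\pa\pb\pb\pc\;\Pi^k\;\pb\pb\pb\pa\pb\pb .
\]
Both $u$ and $v$ are palindromes over $\{\pa,\pb,\pd\}$, and
\[
 |w|=2r+7k+12\le\frac{51k}{5}+12 .
\]
Start with the stack $\X^{|w|}$. Push $\X$ at exactly $r$ of the letters of $u$, use a choice of total cost $r$ on $\Pi^k$, and idle elsewhere. Each pair pops at most one block, so at least seven blocks remain at the start of every copy of $\Pi$. All the moves are therefore allowed, and the final stack equals the initial one. Thus
\[
 g(w)\ge\binom{2r}{r}\frac{133^k}{4k}
 \ge\frac{2^{|w|}}{2^{12}\cdot4k(2r+1)}\left(\frac{133}{128}\right)^k .
\]
Taking $|w|$th roots, and using $7k\le|w|\le51k/5+12$, gives
\[
 g(w)^{1/|w|}\ge2\left(\frac{133}{128}\right)^{5/51}-o(1)
 \qquad\text{as }k\to\infty.
\]
Proposition~\ref{prop:transfer} completes the proof.
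\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{The true growth rate}
We have no reason to think that either bound is sharp, and we have not shown that $N^*(n)^{1/n}$ converges. The block $\Pi$ was chosen because its runs can be listed by hand. It uses only four heights and keeps at most one $\Y$ on the stack. Theorem~\ref{thm:count} makes it practical to test much longer words. For the upper bound, one could estimate the norms of products of several operators $S_j$ together.

\paragraph{Small cases}
The factor by which Theorem~\ref{thm:lower} improves on $2^n$ doubles only once in about $185$ stamps. It is therefore unsurprising that data for short strips suggest the base $2$.

\paragraph{Unrestricted creases}
Summing~\eqref{eq:formula} over all $2^{n-1}$ words gives the number of foldings sought by Lucas. Our recurrence does not evaluate this sum efficiently, because each letter of $\mu$ affects two corners that may be far apart on the disc. Whether that number can be computed in time polynomial in $n$ remains open.

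\begin{thebibliography}{99}

\bibitem{brignall}
R.~Brignall, Shuffle automata and the growth of 1324-avoiding permutations, arXiv preprint, 2026.

\bibitem{hull}
T.~C.~Hull, A.~Ibrahim, J.~Paltrowitz, N.~Ter-Saakov and G.~Wang, The stamp folding problem from a mountain-valley perspective, arXiv preprint, 2025.

\bibitem{jensen}
I.~Jensen, A transfer matrix approach to the enumeration of plane meanders, \emph{J. Phys. A} 33 (2000), 5953--5963.

\bibitem{koehler}
J.~E.~Koehler, Folding a strip of stamps, \emph{J. Combin. Theory} 5 (1968), 135--152.

\bibitem{lam}
T.~Lam, Electroid varieties and a compactification of the space of electrical networks, \emph{Adv. Math.} 338 (2018), 549--600.

\bibitem{lambek}
J.~Lambek, Type grammar revisited, in \emph{Logical Aspects of Computational Linguistics}, Lecture Notes in Comput. Sci. 1582, Springer, 1999, 1--27.

\bibitem{lucas}
\'E.~Lucas, \emph{Th\'eorie des nombres}, Gauthier-Villars, Paris, 1891.

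\bibitem{lunnon}
W.~F.~Lunnon, A map-folding problem, \emph{Math. Comp.} 22 (1968), 193--199.

\bibitem{shor}
P.~W.~Shor and C.~J.~Van Wyk, Detecting and decomposing self-overlapping curves, \emph{Comput. Geom.} 2 (1992), 31--50.

\bibitem{touchard}
J.~Touchard, Contribution \`a l'\'etude du probl\`eme des timbres poste, \emph{Canad. J. Math.} 2 (1950), 385--398.

\bibitem{uehara}
R.~Uehara, On stretch minimization problem on unit strip paper, in \emph{Proc. 22nd Canadian Conference on Computational Geometry}, 2010, 223--226.

\bibitem{umesato}
T.~Umesato, T.~Saitoh, R.~Uehara, H.~Ito and Y.~Okamoto, The complexity of the stamp folding problem, \emph{Theoret. Comput. Sci.} 497 (2013), 13--19.

\end{thebibliography}

\end{document}
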